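# A short time-domain proof of the resonance expansion for tensor waves on Kerr–de Sitter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hintz proved that tensor-valued waves on perturbations of Schwarzschild–de Sitter space are a finite sum of modes plus an exponentially decaying remainder. We derive this from one inequality: in a suitable norm, the evolution over a long fixed time is a contraction modulo a compact operator. The proof uses only textbook tools. We also correct the asymptotically stationary form of the statement, which can fail when a mode grows faster than the coefficients converge.

## 1. Introduction

**Previous results.** Resonance expansions for scalar waves on de Sitter black holes are due to Bony–Häfner [2], Dyatlov [3] and Vasy [17]. Hintz [6, Theorems 1 and 2.1] extended them to tensors of any rank, on slowly rotating Kerr–de Sitter and on general perturbations of Schwarzschild–de Sitter in dimension $n\ge4$. His proof has four layers:

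1. Vasy's Fredholm theory and radial point estimates, with their b-calculus version [17, 10].
2. The persistence theorem for normally hyperbolic invariant manifolds [11].
3. Dyatlov's resolvent estimate at trapping [4], which followed Wunsch–Zworski [19].
4. A theory of pseudodifferential inner products, and a computation showing that the subprincipal operator has a nilpotent part at the trapped set.

Hintz later reproved layer 3 by positive commutators [7], and obtained the nilpotent structure on Kerr from Marck's frame [8]. Fang [5] treats linearized gravity on slowly rotating Kerr–de Sitter, again conjugating the subprincipal operator. Hintz–Petersen–Vasy [9] verify the subprincipal condition in the full subextremal range, which is not treated here. As far as I know, all existing proofs of Hintz's theorem combine stationary spectral theory with an estimate at trapping. Mavrogiannis [15] gave a physical-space proof of exponential decay for scalar waves on exact Schwarzschild–de Sitter.

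**What is new.** The proof below invokes none of the four layers. It has no Fourier transform in time, resolvent estimate, semiclassical calculus or b-calculus. One fixed-time inequality, Proposition 5, handles the horizons and the trapping together. It gives both the finiteness of the set of resonances and the expansion. Tensors enter only through Lemma 1, which needs no frame or Christoffel symbol.

The outside inputs are the local theory of wave equations, the basic pseudodifferential calculus on a closed manifold, and Riesz projections. The metric need only be $C^2$-close to Schwarzschild–de Sitter. The hypothesis on first order terms is the averaged one proposed at the end of [6].

**The idea.** In suitable coordinates, the radial momentum $\xi$ decays exponentially along every light ray of Schwarzschild–de Sitter. So $\partial_xu$ decays at high frequency. In turn, a bound on $\partial_xu$ stops $u$ from concentrating on the thin set of rays that stay long near the photon sphere. We therefore use the norm $\|u\|_{H^s}+\|\partial_xu\|_{H^s}$, with $\partial_x$ slightly corrected when the metric is perturbed.

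**Credit.** Commuting with a defining function of the unstable manifold to obtain non-concentration is Dyatlov's idea [4]. Its physical-space form is in [12, 15], and our time function is that of [15]. Lemma 3 is Hadamard's graph transform. Bounding essential spectra by transport along rays is classical [14]. Proposition 5 is a Lasota–Yorke inequality on an anisotropic space, as in hyperbolic dynamics [1]. The semigroup view of quasinormal modes appears in Warnick [18].

## 2. The theorem

### The background

We use signature $(-,+,\dots,+)$. The Schwarzschild–de Sitter metric is
$$g_0=-\mu\,d\bar t^{\,2}+\mu^{-1}dr^2+r^2d\omega^2,\qquad \mu=1-2Mr^{3-n}-\lambda r^2,\qquad\omega\in S^{n-2}.$$
The only critical point of $\mu/r^2$ on $r>0$ is a nondegenerate maximum at a radius $r_p$. Subextremality means that the maximum value is positive; call it $b^{-2}$. Put
$$x=\frac b{r_p}-\frac br,\qquad v=\operatorname{sgn}(x)\sqrt{1-b^2\mu/r^2},\qquad dt=\frac{d\bar t}b-\frac{v\,dx}{1-v^2}.$$
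Then $v(x)$ is smooth, $v'>0$, and $v'(0)=\nu_0:=\sqrt{n-3}$. Substitution gives
$$r^{-2}g_0=-dt^2+(dx-v\,dt)^2+d\omega^2. \tag{1}$$
This is smooth across the horizons $v=\pm1$. Fix $X=[x_-,x_+]\times S^{n-2}$ with $v(x_-)<-1$ and $v(x_+)>1$, and let $X_0=\{|v|\le\frac12\}$.

### The operators

On $[0,\infty)\times X$, consider a system for $u$ with values in $\mathbb C^d$:
$$Pu=-\operatorname{div}(g^{-1}du)-2g^{-1}(\Gamma,du)+Vu. \tag{2}$$
Here $g$ is a Lorentzian metric, $\Gamma$ is a matrix-valued 1-form, $V$ is a matrix, and the divergence refers to $dt\,dx\,d\omega$. Every system with scalar principal symbol $g^{-1}$ has this form.

We assume that the coefficients are smooth and *converge at rate* $\rho>0$. This means that they differ from those of a stationary operator $P_\infty$ by $O(e^{-\rho t})$, with all derivatives. We also assume that $dt$ is timelike and that future causal vectors at $\partial X$ point strictly outwards. Then $Pu=f$ has a unique forward solution. It is supported in the causal future of $\operatorname{supp}f$, and lies in $H^{s+1}_{\rm loc}$ if $f\in H^s_{\rm loc}$ [13, Ch. 23].

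*Transport* along a curve $\gamma$ means solving $\dot e=-\Gamma(\dot\gamma)e$. A null geodesic of $g_\infty$ is *trapped* if it stays over $X_0$ for all $t\in\mathbb R$. Our hypothesis is:

**(H$_\kappa$)** There are $\kappa'<\kappa$ and $C$ such that transport for $P_\infty$ along every trapped geodesic satisfies $|e(t_1)|\le Ce^{\kappa'(t_1-t_0)}|e(t_0)|$ for $t_1\ge t_0$.

Let $H^{s,\alpha}$ be the space of $u$ on $\mathbb R\times X$ that vanish for $t<0$ and satisfy $e^{\alpha t}u\in H^s$. Fix a smooth $\chi(t)$ equal to $0$ for $t\le1$ and to $1$ for large $t$.

An *exponential sum* is a finite sum of terms $e^{-i\sigma t}t^ju_{j\sigma}(x,\omega)$. The numbers $\sigma$ are its *frequencies*. We use repeatedly that an exponential sum in $e^{-\alpha t}L^2(t>0)$ has only frequencies with $\operatorname{Im}\sigma<-\alpha$. A *mode* is a smooth exponential sum $m$ with $P_\infty m=0$. The frequencies of modes are the *resonances*. Let $\mathcal R_\alpha$ be the space of modes whose frequencies satisfy $\operatorname{Im}\sigma>-\alpha$.

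**Theorem.** *Let $\kappa,\delta_0>0$ satisfy $\kappa+\delta_0<\nu_0/2$. There is $\varepsilon>0$ such that the following holds whenever $\|g_\infty-g_0\|_{C^2}<\varepsilon$ and (H$_\kappa$) holds.*

*The space $\mathcal R_{\delta_0}$ is finite-dimensional. Let $0<\delta<\delta_0$, with no resonance on the line $\operatorname{Im}\sigma=-\delta$. Then there are $s_1$ and a linear map $m\mapsto\hat m$ from $\mathcal R_\delta$ to smooth functions such that, for every real $s\ge s_1$ and $f\in H^{s,\delta}$, the forward solution of $Pu=f$ is*
$$u=\hat m+u',\qquad m\in\mathcal R_\delta,\quad u'\in H^{s,\delta}.$$
*If $P$ is stationary, or more generally if all resonances satisfy $\operatorname{Im}\sigma<\rho-\delta$, then $\hat m=\chi m$. In all cases, if $m$ has the single frequency $\sigma$, then $\hat m-\chi m\in H^{\infty,\alpha}$ for some $\alpha>-\operatorname{Im}\sigma$.*

### Tensor waves

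View $X$ as a shell in $\mathbb R^{n-1}$, which trivializes the tensor bundles. Then $\Box_g=-\operatorname{tr}\nabla^2$ has the form (2). Its $\Gamma$ is the Levi-Civita connection form plus $\frac12d\log\varrho$, where $\varrho\,dt\,dx\,d\omega$ is the volume density of $g$. So transport is parallel transport, up to a bounded scalar factor.

**Lemma 1.** *Along trapped geodesics, parallel transport of rank $k$ tensors over time $\tau$ has norm at most $C(1+\tau)^{2k}$. Hence $\Box_g$ satisfies (H$_\kappa$) for every $\kappa>0$.*

*Proof.* It suffices to treat a real parallel vector field $e$ with $|e(0)|\le1$. Write $g=g_\infty$. The Killing field $\partial_t$ is timelike over the compact set $X_0$. Choose the affine parameter so that $g(\gamma',\partial_t)=-1$. Then $|\gamma'|$ and $dt(\gamma')$ are comparable to $1$.

Write $e=\alpha\gamma'+e_\perp$ with $\alpha=-g(e,\partial_t)$. Then $e_\perp$ is orthogonal to $\partial_t$. Since $g(e,e)$ and $g(e,\gamma')$ are constant,
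$$|e_\perp|^2\le Cg(e_\perp,e_\perp)=C\big(g(e,e)-2\alpha\,g(e,\gamma')\big)\le C(1+|\alpha|).$$
Killing's equation gives $g(\gamma',\nabla_{\gamma'}\partial_t)=0$, so
$$|\alpha'|=|g(e_\perp,\nabla_{\gamma'}\partial_t)|\le C(1+|\alpha|)^{1/2}.$$
Thus $\alpha$, and with it $e$, grows at most quadratically. ∎

The Theorem therefore applies to all the operators $\Box_g+L+V$ in [6]:

- The potential $V$ does not enter (H$_\kappa$).
- A small first order term $L$ preserves (H$_\kappa$), by Gronwall's inequality.
- For large $L$, Hintz assumes that the subprincipal operator is nearly symmetric at the trapped set, for a fibre norm depending on the point of phase space. That operator is a scalar multiple of $d/dt+\Gamma(\dot\gamma)$. So his assumption gives $\frac d{dt}|e|\le\kappa'|e|$ in that norm, which implies (H$_\kappa$). His threshold $\nu_{\min}/2$ corresponds to our $\nu_0/2$.

Slowly rotating Kerr–de Sitter metrics are small stationary perturbations of $g_0$. Hintz's time function is $bt$ plus a function of the space variables. This change only rescales exponents and moves the initial surface, which is immaterial by the first reduction in §3. Subbundles are treated in §5, and the $L^\infty$ bound on $u'$ follows by Sobolev embedding.

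We thus obtain [6, Theorem 1] as stated. We obtain [6, Theorem 2.1] as stated whenever all resonances have $\operatorname{Im}\sigma<\rho$. This includes every stationary operator and every operator without exponentially growing modes.

**In the remaining case a correction is necessary.** Let $e_0$ be a constant unit tensor, and put
$$U_0=\exp\Big(t+\frac{e^{-t/2}}{1+t}\Big),\qquad V=-U_0^{-1}\,\Box_{g_0}(U_0e_0)\otimes e_0^*.$$
This potential converges at rate $\frac12$, so it is allowed in [6, Theorem 2.1]. The function $u=\chi U_0e_0$ satisfies $(\Box_{g_0}+V)u\in C_c^\infty$. But $U_0-e^t\sim e^{t/2}/t$, so $u$ is not an exponential sum plus a decaying term. Hence $\chi m$ must in general be replaced by $\hat m$.

## 3. Rays

Fix $\nu<\nu_0$ with $\kappa+\delta_0<\nu/2$. Fix $0<z_0\le\frac14$ such that $v'>\nu$ where $|v|\le2z_0$. The choice of $\varepsilon$ will depend only on these numbers, $g_0$ and $X$.

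### Three reductions

First, cutting $u$ off to late times changes $f$ only on a compact set and keeps it in $H^{s,\delta}$. After a time translation we may therefore assume $\|g-g_0\|_{C^2}<2\varepsilon$ for all $t\ge0$.

Second, multiply $P$ by a positive function so that
$$g^{-1}=-(\partial_t+\mathsf v)^2+h^{-1},$$
with $\mathsf v$ a spatial vector field and $h$ a Riemannian metric. This preserves null geodesics and modes. It changes $\Gamma$ by the differential of a bounded scalar function, so it preserves (H$_\kappa$).

Third, cap off $X$ with two discs to get a closed manifold $Y$. Extend the density and the coefficients to $Y$, preserving convergence, and preserving stationarity if $P$ is stationary. Near $\partial X$, all future causal curves move outwards with speed bounded below. Choose a slightly larger cylinder $X'$ such that this holds on the closure of $X'\setminus X$.

Add to $\Gamma$ the damping term $N\chi_1\,dt$, where $\chi_1\ge0$ vanishes on $X$ and equals $1$ outside $X'$. The constant $N$ is chosen in Lemma 2. No causal curve enters $X$, so none of these choices affects solutions on $X$.

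### The flow

For $\zeta\in T^*Y\setminus0$ let $a=|\zeta|_h$. *Rays* are the trajectories of the time-dependent Hamiltonians
$$p_\pm=\zeta(\mathsf v)\pm a.$$
They project to null geodesics $\gamma$, parametrized by $t$. A dot denotes the derivative $\partial_t+\{p_\pm,\cdot\}$ along rays, with the convention $\{\xi,x\}=1$. The map $\zeta\mapsto-\zeta$ exchanges the two families, so in this section we treat only $p_+$.

Over $X$ write $\zeta=(\xi,\eta)$, $|\zeta|^2=\xi^2+|\eta|^2$ and $z=\xi/|\zeta|$. For the metric (1) we have $p_+=v\xi+|\zeta|$, so $\dot\xi=-v'\xi$ and $|\eta|$ is constant. Hence for $g$,
$$\dot x=v+z+O(\varepsilon),\qquad \dot z=-v'z(1-z^2)+O(\varepsilon),\qquad \dot a/a=-v'z^2+O(\varepsilon). \tag{3}$$
The errors are $O(\varepsilon)$ in $C^1$, and the last formula also holds with $|\zeta|$ in place of $a$.

Let $\mathcal N=\{|z|\le z_0,\ |v|\le2z_0\}$. Let $\Pi(t_1,t_0)$ be the solution operator, along a ray, of
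$$\dot e=\beta e,\qquad \beta=(s-\tfrac12)\,\dot a/a-\Gamma(\dot\gamma).$$
Lemma 4 will show that this equation governs the $H^s$ norm of high-frequency waves.

**Lemma 2.** *There is an integer $s_0\ge2$ with the following property. Let $s\ge s_0$, and let $N$ be large depending on $s$. If a ray segment of duration $\tau=t_1-t_0$ spends time $\ell$ in $\mathcal N$, then*
$$|\Pi(t_1,t_0)|\le Ce^{\kappa\tau-\nu(\tau-\ell)}.$$

*Proof.* By (3), once $|z|\le z_0$, this remains true while the ray is over $X$. If also $|v|\ge2z_0$, then $|x|$ increases with speed at least $z_0/2$. So each ray passes in order through the following stages, some of which may be empty:

1. over $X$, with $|z|>z_0$;
2. in $\mathcal N$;
3. a stage of uniformly bounded duration;
4. outside $X'$.

In stage 1, $\dot a/a$ is bounded above by a negative constant; this is the red-shift. So $\frac d{dt}|e|\le-\nu|e|$ there if $s_0$ is large. The same holds in stage 4 if $N$ is large. Stage 3 contributes a bounded factor.

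In stage 2, $p_+$ is comparable to $a$, and $\dot p_+=\partial_tp_+=O(e^{-\rho t})a$. So $a$ changes by a bounded factor. It remains to bound the transport in this stage by $Ce^{\kappa\ell}$.

By (H$_\kappa$), there is $T_0$ such that transport over time $T_0$ along trapped geodesics has norm at most $\frac12e^{\kappa T_0}$. We claim that for some $T_1$, every ray lying over $X_0$ during $[t-T_1,t+T_0+T_1]\subset[0,\infty)$ has transport of norm at most $e^{\kappa T_0}$ over $[t,t+T_0]$. Otherwise, letting $T_1\to\infty$, time translates of counterexamples would subconverge to a trapped geodesic violating the choice of $T_0$. Now divide stage 2 into intervals of length $T_0$ and two ends of bounded length. ∎

The next lemma constructs the replacement for $\xi$. For $g_0$ one can take $\phi=\xi$ and $c=v'$ over $X$. Let $K=K(n)$ be the integer specified at the start of §4.

**Lemma 3.** *There are real functions $\phi$ and $c\ge0$ on $[0,\infty)\times(T^*Y\setminus0)$, homogeneous of degrees $1$ and $0$ and bounded in $C^K$ on $\{a=1\}$, such that*
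$$\dot\phi=-c\phi,\qquad c\ge\nu\ \text{ on }\mathcal N,\qquad \partial_\xi\phi\ge\tfrac12\ \text{ over }X.$$
*They are independent of $t$ if $P$ is.*

*Proof. An invariant graph.* For $|z|\le\frac12$, use $z$ and $q=(x,\omega,\eta/|\eta|)$ as coordinates on the cosphere bundle over $X$. The flow is $\dot q=\mathcal V(t,q,z)$, $\dot z=\mathcal Z(t,q,z)$. Up to $O(\varepsilon)$ in $C^1$,
$$\mathcal V=(v+z)\partial_x+\sqrt{1-z^2}\,\mathcal G,$$
where $\mathcal G$ generates the geodesic flow of the round sphere. That flow rotates the pair $(\omega,\eta/|\eta|)$, so it is isometric. Since $v'>0$, the symmetric part of $\nabla_q\mathcal V$ is at least $-C\varepsilon$.

The flow carries $\{z=0\}$ to the graph $z=F(t,q)$, where
$$\partial_tF+\mathcal V(t,q,F)\cdot\nabla F=\mathcal Z(t,q,F),\qquad F(0,\cdot)=0. \tag{4}$$
Characteristics exit at $x=x_\pm$, so no boundary condition is needed. The solution continues as long as $|F|+|\nabla F|\le\sqrt\varepsilon$.

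Apply $\nabla^j$ to (4) and solve for the derivative of $\nabla^jF$ along characteristics. The terms containing $\nabla^jF$ are $(-v'+O(\sqrt\varepsilon))\nabla^jF$ and $j$ contractions of $\nabla^jF$ with $-\nabla_q\mathcal V$. So with $c_0=\frac12\min v'$ and $\varepsilon$ small,
$$\tfrac d{dt}|\nabla^jF|\le-c_0|\nabla^jF|+E_j,\qquad 0\le j\le K+3.$$
Here $E_0=C\varepsilon$, $E_1=C(\varepsilon+|F|)$, and each later $E_j$ is bounded in terms of derivatives of $F$ of order less than $j$.

Thus $|F|+|\nabla F|\le C\varepsilon$, the solution is global, and by induction all these derivatives are bounded. Time derivatives are then bounded by (4), with $\partial_tF=O(\varepsilon)$. If $P$ is stationary, differentiating (4) in $t$ gives $\frac d{dt}|\partial_tF|\le-c_0|\partial_tF|$. Then $F$ converges in $C^{K+2}$ to a stationary solution, which we use instead.

*Definition over $X$.* Take $\chi_2\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ near $0$, and put
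$$\varphi=z-\chi_2(z)F,\qquad\phi=|\zeta|\varphi.$$
Then $\partial_\xi\phi=1+O(\varepsilon)$. The function $\dot\varphi+v'(1-z^2)\varphi$ is $O(\varepsilon)$, and so is its $z$-derivative for $|z|\le\frac12$. It vanishes on the invariant graph $\{\varphi=0\}$. Dividing by $\varphi$, we find that $c=-\dot\phi/\phi$ is bounded in $C^{K+1}$ and
$$c=v'(1-z^2)+v'z^2+O(\varepsilon)=v'+O(\varepsilon).$$
This gives the required inequalities.

*Extension to $Y$.* Extend $c\ge0$ so that it equals a large constant $N'$ outside $X'$. Extend $\phi|_{t=0}$ arbitrarily, and solve $\dot\phi=-c\phi$. Over $X$ this reproduces $\phi$.

Suppose the backward ray from a point spends time $l$ outside $X$. The derivatives of order at most $K+1$ of the flow over that time are $O(e^{Cl})$. Hence those of $\phi$ at the point are $O(e^{(C'-N')l})$, with $C'$ independent of $N'$. Take $N'>C'$.

In the stationary case, take $c$ stationary and replace $\phi$ by its limit as $t\to\infty$. The limit exists because at each point $\phi$ is eventually constant or tends to $0$. Convergence holds in $C^K$ by Arzelà–Ascoli. ∎

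For the rays of $p_-$ we use $-\phi(t,-\zeta)$ and $c(t,-\zeta)$, which have the same properties.

## 4. The main inequality

Write $\|\cdot\|_j$ for the $H^j$ norm and $\|\cdot\|$ for the $L^2$ norm. An operator has *order* $j$ if it loses at most $j$ Sobolev derivatives. Fix a quantization of homogeneous matrix symbols on $Y$ with $\operatorname{Op}(p)^*=\operatorname{Op}(p^*)$. We use the following standard facts [13, §18.1].

- If $p,q$ have degrees $j,l$, then $\operatorname{Op}(p)$ has order $j$, and $\operatorname{Op}(p)\operatorname{Op}(q)-\operatorname{Op}(pq)$ has order $j+l-1$.
- If $p$ is scalar, then $i[\operatorname{Op}(p),\operatorname{Op}(q)]-\operatorname{Op}(\{p,q\})$ has order $j+l-2$.
- (Gårding.) If $p\ge0$ has degree $0$, then $\langle\operatorname{Op}(p)w,w\rangle\ge-\theta\|w\|^2-C_\theta\|w\|_{-1}^2$ for every $\theta>0$. Hence $\|\operatorname{Op}(q)w\|\le(\sup|q|+\theta)\|w\|+C_\theta\|w\|_{-1}$ for $q$ of degree $0$.

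Each of these estimates involves only finitely many derivatives of the symbols. Choose $K=K(n)$ so that $K-1$ derivatives suffice for all degrees and Sobolev indices in $[-4,4]$. Symbols involving $\phi$ or $c$ are used only in that range, whatever the value of $s$.

Fix an integer $s\ge s_0$, and $N$ as in Lemma 2. Write $\mathbf u=(u,\partial_tu)$ and $\mathcal H^s=H^s\times H^{s-1}$. We regard a pair $w=(w_+,w_-)$ as a function on two copies of $Y$, carrying the rays of $p_+$ and $p_-$ respectively. The next lemma is the usual splitting into half-waves; compare [16].

**Lemma 4.** *There is a matrix $J(t)$ of pseudodifferential operators, stationary if $P$ is, which maps $\mathcal H^{s+j}(Y)$ isomorphically onto $H^j(Y\sqcup Y)$ for each $j$, uniformly in $t$. If $Pu=0$, then $w=J\mathbf u$ satisfies*
$$(\partial_t+i\Lambda)w=\operatorname{Op}(\beta)w+Rw. \tag{5}$$
*Here $\Lambda$ is symmetric and scalar on each copy, with principal symbol $p_\pm$, and $R$ has order $-1$.*

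*Proof.* Let $Z=\partial_t+\mathsf v+\frac12\operatorname{div}\mathsf v$ and $\Delta=-\operatorname{div}(h^{-1}d\,\cdot)$. Let $A=\operatorname{Op}(a)+C$, with $C$ so large that $A\ge1$. Then $Z-\partial_t$ is skew-symmetric, and
$$Pu=Z^2u+\Delta u-2g^{-1}(\Gamma,du)+V_1u$$
for a matrix $V_1$. Put $w_\pm=(Z\mp iA)u$, so that $u=\frac i2A^{-1}(w_+-w_-)$ and $Zu=\frac12(w_++w_-)$. If $Pu=0$, then
$$(Z\pm iA)w_\pm=(A^2-\Delta)u\mp i[Z,A]u+2g^{-1}(\Gamma,du)-V_1u.$$
The right side is an operator of order $0$ applied to $w$. Its first three terms contribute $i\vartheta_\pm$, $\dot a/2a$ and $-\Gamma(\dot\gamma)$ to the diagonal principal symbol. Here $\vartheta_\pm$ is real and scalar, because $A^2-\Delta$ is scalar, symmetric and of order $1$. Set $i\Lambda=Z-\partial_t\pm iA-i\operatorname{Op}(\vartheta_\pm)$.

Multiplying $w$ by $A^{s-1}$ adds $(s-1)\dot a/a$ to the diagonal symbol, which becomes $\beta$. Finally, multiply by the invertible matrix
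$$\begin{pmatrix}1&\operatorname{Op}(q_+)\\0&1\end{pmatrix}\begin{pmatrix}1&0\\\operatorname{Op}(q_-)&1\end{pmatrix},$$
with $q_\pm$ of degree $-1$. Modulo order $-1$, this only adds $\pm2iaq_\pm$ to the off-diagonal symbols. Choose $q_\pm$ to cancel them. ∎

Let $\Theta(t)=\operatorname{Op}(\phi(t))$. Let $\mathcal B_t(Y)$ be the closure of the smooth Cauchy data in the Hilbert norm
$$\big(\|J\mathbf u\|^2+\|\Theta J\mathbf u\|^2\big)^{1/2}.$$
Let $\mathcal B_t$ be the space of restrictions to $X$, with the quotient norm. Uniformly in $t$,
$$\mathcal H^{s+1}(X)\subset\mathcal B_t\subset\mathcal H^s(X). \tag{6}$$
Let $U(t_1,t_0)$ be the forward evolution of Cauchy data for $Pu=0$ on $X$.

**Proposition 5.** *The maps $U(t_1,t_0):\mathcal B_{t_0}\to\mathcal B_{t_1}$ are uniformly bounded when $t_1-t_0$ is bounded. There are $T$ and $C$ such that, for all $t\ge0$,*
$$\|U(t+T,t)\mathbf u\|_{\mathcal B_{t+T}}\le\tfrac12e^{-\delta_0T}\|\mathbf u\|_{\mathcal B_t}+C\|\mathbf u\|_{\mathcal H^{s-1}(X)}. \tag{7}$$

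*Proof.* All bounds below are uniform in the initial time, which we call $0$. Constants written $C$ are independent of $T$.

Let $w$ be a smooth solution of (5), and put $W=\Theta w$. Since $\phi$ is scalar and $\dot\phi=-c\phi$,
$$(\partial_t+i\Lambda)W=\operatorname{Op}(\beta-c)W+Ew, \tag{8}$$
with $E$ of order $0$. Energy estimates for (5) and (8) bound $(w,W)$ on $[0,T]$ by its initial value, both in $L^2$ and in $H^{-1}$. The $L^2$ bound proves the first assertion.

Put $D=\|w(0)\|+\|W(0)\|$. Write $\mathsf e$ for any quantity which, for every $\theta>0$, is at most $\theta D+C_{\theta,T}\|w(0)\|_{-1}$. We have
$$\|W(0)\|_{-1}\le\theta\|W(0)\|+C_\theta\|W(0)\|_{-2},\qquad\|W(0)\|_{-2}\le C\|w(0)\|_{-1}.$$
So $\|w(t)\|_{-1}+\|W(t)\|_{-1}=\mathsf e$ on $[0,T]$.

*Step 1: an integrating factor.* Fix $t\le T$. Regard $\Pi(t,t')$ as a symbol of degree $0$, namely a function of the position of the ray at time $t'$. Its derivative along rays in $t'$ is $-\Pi\beta$. So by (5), the function $(\partial_{t'}+i\Lambda)\operatorname{Op}(\Pi(t,t'))w(t')$ has norm $\mathsf e$. Since $\Lambda$ is symmetric,
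$$\|w(t)\|\le\|\operatorname{Op}(\Pi(t,0))w(0)\|+\mathsf e. \tag{9}$$
For (8), the integrating factor is $\exp(-\int_{t'}^tc)\,\Pi(t,t')$. By Lemmas 2 and 3, its norm is at most $Ce^{(\kappa-\nu)(t-t')}$. The same argument gives
$$\|W(T)\|\le Ce^{(\kappa-\nu)T}D+C\int_0^Te^{(\kappa-\nu)(T-t)}\|w(t)\|\,dt+\mathsf e. \tag{10}$$

*Step 2: non-concentration.* Choose a real $\psi\in C^\infty(Y)$ that is constant on each cap. On $X$, let it be a nondecreasing function of $x$ with $\psi'\ge2\nu$ on $X_0$. Then $\{\phi,\psi\}=\psi'\partial_\xi\phi$ is nonnegative everywhere and at least $\nu$ on $\mathcal N$.

Let $\Phi_{t'}$ be the ray flow from time $0$ to time $t'$. Define
$$B=\int_0^t\psi\circ\Phi_{t'}\,dt',\qquad\text{so that } |B|\le Ct.$$
The flow is symplectic, and $\phi_0:=\phi(0)$ equals $\exp(\int_0^{t'}c)\cdot(\phi(t')\circ\Phi_{t'})$. So the Leibniz rule gives
$$\{\phi_0,B\}=\int_0^te^{\int_0^{t'}c}\,\{\phi(t'),\psi\}\circ\Phi_{t'}\,dt'+O_T(|\phi_0|/a).$$
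Suppose the ray spends time $\ell$ in $\mathcal N$ during $[0,t]$. Then the integral is at least $\int_0^\ell\nu e^{\nu l}\,dl=e^{\nu\ell}-1$. By Lemma 2,
$$|\Pi(t,0)|^2\le Ce^{(2\kappa-\nu)t}e^{\nu\ell}\le Ce^{(2\kappa-\nu)t}\big(2+\{\phi_0,B\}+C_T\phi_0^2/a^2\big).$$

Apply Gårding's inequality to the last expression minus $\Pi^*\Pi$, testing on $w(0)$. The term $\phi_0^2/a^2$ contributes at most $C_T(\|W(0)\|_{-1}^2+\|w(0)\|\,\|w(0)\|_{-1})=\mathsf e^2$. Up to $\mathsf e^2$, the bracket contributes
$$\langle i[\Theta,\operatorname{Op}(B)]w(0),w(0)\rangle\le2\|W(0)\|\,\|\operatorname{Op}(B)w(0)\|\le C(1+t)D^2+\mathsf e^2.$$
So (9) gives $\|w(t)\|\le C(1+t)e^{(\kappa-\nu/2)t}D+\mathsf e$. Insert this into (10) and take $\theta$ small:
$$\|w(T)\|+\|W(T)\|\le C(1+T)e^{(\kappa-\nu/2)T}D+C_T\|w(0)\|_{-1}. \tag{11}$$
By density, this holds for all data in $\mathcal B_0(Y)$.

*Step 3: back to $X$.* Take $\chi_0\in C_c^\infty(X^\circ)$ equal to $1$ outside a thin collar of $\partial X$ in which causal curves move outwards. For large $T$, finite propagation speed gives $U(T,0)\mathbf u=U(T,0)\chi_0\mathbf u$.

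The operator $J\chi_0J^{-1}-\chi_0$ has order $-1$, so multiplication by $\chi_0$ is bounded on $\mathcal B_0(Y)$. Hence $\|\chi_0\mathbf u\|_{\mathcal B_0(Y)}\le C\|\mathbf u\|_{\mathcal B_0}$. Apply (11) to the data $\chi_0\mathbf u$ and restrict to $X$. Since $\kappa-\nu/2<-\delta_0$, taking $T$ large gives (7). ∎

## 5. Proof of the Theorem

Until the last step, $s\ge s_0$ is an integer.

### The stationary operator

Apply Proposition 5 to $P_\infty$. Its evolution $U(t)$ is a semigroup on a fixed Hilbert space $\mathcal B$. It is strongly continuous because smooth data are dense.

The inclusion $\mathcal B\subset\mathcal H^{s-1}$ is compact. So on a closed subspace of finite codimension, the last term of (7) is at most $\frac14e^{-\delta_0T}\|\mathbf u\|_{\mathcal B}$. Thus $U(T)$ is a finite rank operator plus an operator of norm less than $e^{-\delta_0T}$. The part of its spectrum of modulus at least $e^{-\delta_0T}$ therefore consists of finitely many eigenvalues, and the corresponding Riesz projection $\pi$ has finite rank.

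The projection $\pi$ commutes with $U(t)$. On its range, $U(t)$ is a matrix exponential, with frequencies in $\operatorname{Im}\sigma\ge-\delta_0$. By the spectral radius formula,
$$\|U(t)(1-\pi)\|\le Ce^{-\delta_1t}\quad\text{for some }\delta_1>\delta_0. \tag{12}$$

For smooth $\mathbf u$, (12) determines the exponential sum $U(t)\pi\mathbf u$ uniquely, so $\pi\mathbf u$ does not depend on $s$. It is therefore smooth. These vectors fill the range of $\pi$, since that range is finite-dimensional and smooth data are dense. Conversely, (12) shows that the data of any mode with frequencies in $\operatorname{Im}\sigma\ge-\delta_0$ lie in this range. In particular, $\mathcal R_{\delta_0}$ is finite-dimensional.

Call $\alpha<\delta_0$ *admissible* if no resonance has $\operatorname{Im}\sigma=-\alpha$.

**(S)** *If $\alpha$ is admissible and $f\in H^{s,\alpha}$, then the forward solution of $P_\infty u=f$ is uniquely of the form $\chi m+u'$, with $m\in\mathcal R_\alpha$ and $u'\in H^{s,\alpha}$.*

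To prove this, let $\pi_\alpha$ be the part of $\pi$ belonging to $\operatorname{Im}\sigma>-\alpha$. By (6), $\mathbf f=(0,f)$ lies in $e^{-\alpha t}L^2(\mathbb R_+;\mathcal B)$. Define the mode $m$ by $\mathbf m(t)=\int_0^\infty U(t-t')\pi_\alpha\mathbf f(t')\,dt'$. Duhamel's formula gives
$$\mathbf u(t)-\mathbf m(t)=\int_0^tU(t-t')(1-\pi_\alpha)\mathbf f(t')\,dt'-\int_t^\infty U(t-t')\pi_\alpha\mathbf f(t')\,dt'.$$
After multiplication by $e^{\alpha(t-t')}$, both kernels decay exponentially in $|t-t'|$. By Young's inequality, $e^{\alpha t}(\mathbf u-\mathbf m)\in L^2(\mathbb R_+;\mathcal H^s)$. The equation controls the higher time derivatives, which proves (S).

Taking $\alpha=\delta$ gives the expansion for stationary $P$.

### Converging coefficients

Proposition 5 for $P$ itself gives a regularity statement.

**(R)** *If $\alpha\le\delta_0$, $u\in H^{s-1,\alpha}$ and $Pu\in H^{s,\alpha}$, then $u\in H^{s,\alpha}$.*

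Indeed, $G(t)=e^{\alpha t}\|\mathbf u(t)\|_{\mathcal B_t}$ is locally bounded. By (7) and Duhamel's formula,
$$G(t+T)\le\tfrac12G(t)+Ce^{\alpha t}\Big(\|\mathbf u(t)\|_{\mathcal H^{s-1}}+\int_t^{t+T}\|Pu\|_s\,dt'\Big).$$
The last term is in $L^2(\mathbb R_+)$, so by iteration $G$ is too. Now use (6) and the equation.

Write $P=P_\infty+Q$, so that $Q$ maps $H^{s,\alpha}$ to $H^{s-2,\alpha+\rho}$. Choose admissible numbers $\alpha_0<\dots<\alpha_I=\delta$ with gaps at most $\rho$. Take $-\alpha_0$ larger than the imaginary parts of all resonances, and larger than the growth rate in the $\mathcal H^{s_0}$ energy estimate for $P$. Then $\mathcal R_\delta=\bigoplus_j\mathcal R^{(j)}$, where $\mathcal R^{(j)}$ consists of the modes with frequencies in $-\alpha_{j+1}<\operatorname{Im}\sigma<-\alpha_j$.

*The corrected modes.* For $m\in\mathcal R^{(j)}$ we construct $\hat m$ with
$$\hat m-\chi m\in H^{\infty,\alpha_{j+1}},\qquad P\hat m\in H^{\infty,\delta}. \tag{13}$$
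Start with $\tilde m=\chi m$, for which $P\tilde m\in H^{\infty,\alpha_{j+1}}$. Suppose $P\tilde m\in H^{\infty,\alpha_i}$ with $j<i<I$. By (S), there is $u'\in H^{\infty,\alpha_i}$ such that $P_\infty u'-P\tilde m$ is smooth and compactly supported. Then $P(\tilde m-u')\in H^{\infty,\alpha_{i+1}}$. Replace $\tilde m$ by $\tilde m-u'$, and stop as soon as $P\tilde m\in H^{\infty,\delta}$.

Do this for a basis and extend linearly. If all resonances satisfy $\operatorname{Im}\sigma<\rho-\delta$, the process stops at once and $\hat m=\chi m$.

*The expansion.* Let $s\ge s_1:=s_0+2$ and $Pu=f\in H^{s,\delta}$. The energy estimate and (R) give $u_0:=u\in H^{s,\alpha_0}$.

Suppose $u_j\in H^{s,\alpha_j}$ and $Pu_j\in H^{s,\delta}$. Then $P_\infty u_j\in H^{s-2,\alpha_{j+1}}$. By (S), there is $m_j\in\mathcal R_{\alpha_{j+1}}$ with $u_j-\chi m_j\in H^{s-2,\alpha_{j+1}}$. It follows that $\chi m_j\in H^{0,\alpha_j}$, so $m_j\in\mathcal R^{(j)}$.

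By (13), $u_{j+1}=u_j-\hat m_j$ lies in $H^{s-2,\alpha_{j+1}}$, and $Pu_{j+1}\in H^{s,\delta}$. Two applications of (R) give $u_{j+1}\in H^{s,\alpha_{j+1}}$. After $I$ steps we have $u=\hat m+u'$, with $m=\sum m_j$ and $u'=u_I\in H^{s,\delta}$.

By (13), this decomposition is unique. Every step is bounded and linear in $f$, so interpolation extends the result to all real $s\ge s_1$. ∎

### Two complements

*Subbundles.* Suppose $P$ acts on sections of a subbundle $\mathcal E$, and $f$ is such a section. Then so is $u$, by existence and uniqueness for the forward problem, and the Theorem applies to it. If $\mathcal E$ is stationary, as for forms and symmetric tensors, then $P_\infty$ also acts on $\mathcal E$. In (S), the image of $\chi m$ in $\mathbb C^d/\mathcal E$ then lies in $H^{0,\alpha}$, so it vanishes. Hence the argument above runs inside $\mathcal E$, and $m$, $\hat m$ and $u'$ are sections of $\mathcal E$.

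*Coefficients with their own expansion.* Suppose $Q$ is a finite sum of terms $e^{-\rho_jt}Q_j$ with $Q_j$ stationary, plus an error decaying at a rate greater than $\delta+\max\operatorname{Im}\sigma$. By (12) and Duhamel's formula, the forward solution operator of $P_\infty$ preserves cut-off exponential sums modulo $H^{\infty,\delta}$. So each $\hat m$ is such a sum modulo $H^{\infty,\delta}$. The expansion then again has the form stated in [6], with shifted frequencies included.

## References

1. M. Blank, G. Keller, C. Liverani, *Ruelle–Perron–Frobenius spectrum for Anosov maps*, Nonlinearity 15 (2002).
2. J.-F. Bony, D. Häfner, *Decay and non-decay of the local energy for the wave equation on the de Sitter–Schwarzschild metric*, Comm. Math. Phys. 282 (2008).
3. S. Dyatlov, *Quasi-normal modes and exponential energy decay for the Kerr–de Sitter black hole*, arXiv:1003.6128.
4. S. Dyatlov, *Spectral gaps for normally hyperbolic trapping*, arXiv:1403.6401.
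5. A. J. Fang, *Linear stability of the slowly-rotating Kerr–de Sitter family*, arXiv:2207.07902.
6. P. Hintz, *Resonance expansions for tensor-valued waves on asymptotically Kerr–de Sitter spaces*, arXiv:1502.03183.
7. P. Hintz, *Normally hyperbolic trapping on asymptotically stationary spacetimes*, arXiv:1811.07843.
8. P. Hintz, *Gluing small black holes along timelike geodesics II*, arXiv:2408.06712.
9. P. Hintz, O. Petersen, A. Vasy, *Conditional non-linear stability of Kerr–de Sitter spacetimes in the full subextremal range*, arXiv:2508.06620.
10. P. Hintz, A. Vasy, *Semilinear wave equations on asymptotically de Sitter, Kerr–de Sitter and Minkowski spacetimes*, Anal. PDE 8 (2015).
11. M. Hirsch, C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583, Springer, 1977.
12. G. Holzegel, C. Kauffman, *A note on the wave equation on black hole spacetimes with small non-decaying first order terms*, arXiv:2005.13644.
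13. L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.
14. H. Koch, D. Tataru, *On the spectrum of hyperbolic semigroups*, Comm. Partial Differential Equations 20 (1995).
15. G. Mavrogiannis, *Morawetz estimates without relative degeneration and exponential decay on Schwarzschild–de Sitter spacetimes*, arXiv:2111.09494.
16. M. Taylor, *Pseudodifferential Operators*, Princeton University Press, 1981.
17. A. Vasy, *Microlocal analysis of asymptotically hyperbolic and Kerr–de Sitter spaces*, arXiv:1012.4391.
18. C. Warnick, *On quasinormal modes of asymptotically anti-de Sitter black holes*, arXiv:1306.5760.
19. J. Wunsch, M. Zworski, *Resolvent estimates for normally hyperbolic trapped sets*, Ann. Henri Poincaré 12 (2011).
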